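\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}

\title{Bismut-Elworthy-Li type formulae for jump equations with singular L\'evy measures under H\"ormander's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stochastic differential equations with jumps whose L\'evy measure need not have a density and may be purely atomic. Bismut-Elworthy-Li type formulae of all orders, with weights having all moments, are proved under the parabolic H\"ormander condition when the activity of the small jumps is slightly more than logarithmic. In the elliptic case of index $\alpha\in(0,2]$, the weight of order $k$ has the optimal size $T^{-k/\alpha}$. The proofs use a coupling of the noise and the Markov property in place of the Malliavin calculus.
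\end{abstract}

\section{Introduction}

A Bismut-Elworthy-Li formula writes a derivative of $\E[\varphi(x_T)]$ as $\E[\varphi(x_T)\Gamma_T]$, where the weight $\Gamma_T$ does not depend on $\varphi$. For diffusions such formulae are due to Bismut \cite{Bi} and to Elworthy and Li \cite{EL}. Takeuchi \cite{T} obtained them for equations with jumps, for two derivatives in the initial point and one in a parameter. He assumed that the coefficients are uniformly elliptic, and that the L\'evy measure has a $C^1$ density, finite variation and a polynomial lower bound on its activity. He left the hypoelliptic case for later work.

The later formulae that we know of also rely on some smoothness of the noise. Wang, Xu and Zhang \cite{WXZ} treat subordinated Brownian motions. Kulik, Peszat and Priola \cite{KPP} treat additive noise with independent coordinates whose L\'evy measures have $C^1$ densities. In the stable-like case they prove the sharp bound $\E|\Gamma_T|\le CT^{-1/\alpha}$, and they leave multiplicative noise open. H.~Zhang \cite{Zh} treats Hamiltonian systems, again with a $C^1$ density. For multiplicative cylindrical stable noise, Chen, Hao and Zhang \cite{CHZ} prove the sharp gradient estimate when $\alpha>1/2$, and ask whether this restriction can be dropped.

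More is known about the existence of smooth densities. Picard \cite{P} allows singular L\'evy measures under a polynomial order condition, and Kunita \cite{Ku2} studies H\"ormander type conditions under such an order condition. Hao, Peng and Zhang \cite{HPZ} prove a full H\"ormander theorem for the isotropic stable measure. For L\'evy processes themselves, the right threshold is logarithmic \cite{HW,Ka,KS}.

In this paper we remove the density, the finite variation and the ellipticity together, and we lower the activity to the logarithmic threshold (Theorems \ref{thm1} and \ref{thm2}). For noise with independent self-decomposable coordinates our activity condition is necessary as well as sufficient. In the elliptic case we obtain the optimal short-time bound for all orders, all moments and all $\alpha\in(0,2]$ (Theorem \ref{thm3}). We also disprove two natural strengthenings. The Hartman-Wintner condition alone does not suffice for nonlinear coefficients. For stable noise with its large jumps retained, the question of \cite{CHZ} has a negative answer when $\alpha<1/2$.

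The results have two limitations. Theorems \ref{thm1} and \ref{thm2} require bounded coefficients, so they do not contain the unbounded systems of \cite{HPZ,Zh}. Also, our weights are the logarithmic derivatives themselves, not closed expressions in the noise. Only in the elliptic case do we give explicit stochastic integrals which approximate the first order formula, with a rate.

Several ideas are borrowed. The martingale computation in Lemma \ref{approx} follows \cite{EL,T}. Contraction up to a weaker norm is the Doeblin-Fortet scheme, and the spectral gap at high frequencies resembles the restricted spectral gap of \cite{BIS}. Playing an approximate integration by parts against a mollification goes back to \cite{DF,BC}. Couplings through the overlap of a L\'evy density with its translates appear in \cite{LW}. Lemma \ref{weights} is an analogue for semigroups of Bobkov's theorem \cite{Bo} that repeated convolution creates moments of the score.

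Section \ref{sec2} fixes the framework and Section \ref{sec3} states the theorems. They are proved in Section \ref{sec4}. Section \ref{sec5} contains examples and counterexamples.

\section{Preliminaries\label{sec2}}

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, $H^n$ for the Sobolev spaces, and $B(x,h)$ for balls. For vector fields $V,Y$ and a local diffeomorphism $\psi$, put
\[
[V,Y]=(\nabla Y)V-(\nabla V)Y,\qquad \psi^*Y=(\nabla\psi)^{-1}\,Y\circ\psi .
\]
Then $(\psi\circ\psi')^*=\psi'^*\psi^*$, and $\psi^*$ commutes with brackets. The constants $c,C$ may change from line to line.

Let $W$ be a Brownian motion in $\R^{m'}$, and $\mu$ an independent Poisson random measure on $[0,\infty)\times\R^m_0$ with intensity $dt\,d\nu$, where $\R^m_0=\R^m\setminus\{0\}$. Either noise may be absent. Put $d\tilde\mu=d\mu-dt\,d\nu$ and $d\bar\mu=1_{|z|\le1}d\tilde\mu+1_{|z|>1}d\mu$. We consider the It\^o equation
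\begin{equation}\label{sde}
dx_t=a_0(x_t)\,dt+a(x_t)\,dW_t+\int b_z(x_{t-})\,d\bar\mu,\qquad x_0=x,
\end{equation}
where $a=(a_1,\dots,a_{m'})$. We set $b_z=0$ for $z=0$. The first assumption is in force throughout Sections \ref{sec2}--\ref{sec4}.

\begin{ass}\label{A1}
$\int|z|^p\,d\nu<\infty$ for all $p\ge2$. The coefficients are smooth in the space variable, and $b$ is jointly measurable. For every $k\ge1$, the functions $\nabla^ka_i$ are bounded and $|b_z(0)|+\|\nabla^kb_z\|_\infty\le C_k|z|$.
\end{ass}

The next three assumptions are those of the hypoelliptic theorems.

\begin{ass}\label{A2}
The $a_i$ are bounded, $\|b_z\|_\infty\le C|z|$, and $\inf_{y,z}|\det(I_d+\nabla b_z(y))|>0$. On $\{|z|\le1\}$, $b$ is $C^2$ in $z$, and $\nabla^k\partial_z^jb$ is bounded for $j=1,2$ and all $k\ge0$.
\end{ass}

Write $\phi_t(x)=x_t$, $Z_t=\nabla\phi_t$, $P_tf=\E[f\circ\phi_t]$, and let $\mathcal L$ be the generator. We use the following standard facts \cite{FK,Ku1}. The map $\phi_t$ has a smooth version. For $k\ge1$, $p\ge2$ and $t\le T$,
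\begin{equation}\label{flow}
\E|x_t|^p\le C(1+|x|^p),\qquad \sup_x\E|\nabla^k(\phi_t-\id)(x)|^p\le Ct .
\end{equation}
Under Assumption \ref{A2}, $k=0$ is allowed as well, and $U_t=Z_t^{-1}$ and its derivatives have all moments, uniformly in $x$. By Sobolev's inequality, the bounds which are uniform in $x$ also hold for suprema over unit balls. All these estimates rest on the inequality, for predictable $h$ and $p\ge2$,
\begin{equation}\label{kun}
\E\Big|\int_0^t\!\!\int h\,d\tilde\mu\Big|^p\le C\,\E\Big(\int_0^t\!\!\int|h|^2d\nu\,ds\Big)^{p/2}+C\,\E\int_0^t\!\!\int|h|^pd\nu\,ds .
\end{equation}

Put $M=m'+m$. Define $V_i=a_i$ for $1\le i\le m'$, $V_{m'+j}=\partial_{z_j}b_z|_{z=0}$ for $1\le j\le m$, and
\[
V_0=a_0-\frac12\sum_{i=1}^{m'}(\nabla a_i)a_i-\int_{|z|\le1}\Big(b_z-\sum_{j=1}^mz_jV_{m'+j}\Big)d\nu .
\]
Let $\mathcal V_0=\{V_1,\dots,V_M\}$ and $\mathcal V_{j+1}=\mathcal V_j\cup\{[V_i,Y]\,;\,0\le i\le M,\ Y\in\mathcal V_j\}$.

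\begin{ass}\label{A3}
For some $j$, $\ \inf_{y\in\R^d}\inf_{|\theta|=1}\sum_{Y\in\mathcal V_j}|\theta\cdot Y(y)|^2>0$.
\end{ass}

\begin{ass}\label{A4}
There are $\gamma>0$ and a function $K(\Lambda)\to\infty$ with the following property. For every large $\Lambda$ there are numbers $r,R$ and a measure $\pi(dz,dz')$ on $\R^{2m}\setminus\{0\}$, symmetric in $(z,z')$, such that:
\begin{enumerate}
\item[(i)] $\Lambda^{-1+2\gamma}\le r\le R$ and $rR\le\Lambda^{-1-\gamma}$;
\item[(ii)] the restriction $\pi_1$ to $\R_0^m$ of the marginal of $\pi$ satisfies $\pi_1\le\nu$; the measure $\pi$ is carried by $\{|z|\le R,\ |z-z'|\le r\}$; and $\int|z|^2d\pi\le R^2$, $\int|z-z'|^2d\pi\le r^2$;
\item[(iii)] $\int\{1-\cos\zeta\cdot(z-z')\}\,d\pi\ge K(\Lambda)\log\Lambda$ whenever $\Lambda^{1-\gamma}\le|\zeta|\le\Lambda^{1+\gamma}$.
\end{enumerate}
\end{ass}

The measure $\pi$ couples two copies of the noise by replacing a jump $z$ with $z'$, where $0$ means no jump. Condition (iii) is a Hartman-Wintner condition for the difference of the copies. Conditions (i) and (ii) make this difference act linearly at the resolution $1/\Lambda$. For $m=0$ the assumption holds trivially. For $m\ge1$ it holds in each of the following cases.

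\begin{prop}\label{suff}
Each of the following conditions implies Assumption \ref{A4}.
\begin{enumerate}
\item[(a)] For every small $\rho$ there is $\nu_\rho\le\nu$, carried by $\{|z|\le\rho\}$, such that the eigenvalues of $\int zz^\top d\nu_\rho$ lie in $[s_\rho,Cs_\rho]$, where $s_\rho/(\rho^2|\log\rho|)\to\infty$.
\item[(b)] On one half of each coordinate axis, $\nu$ dominates $k(s)\,ds/s$, where $k(s)\to\infty$ as $s\searrow0$.
\item[(c)] $\int(1-\cos\zeta\cdot z)\,d\nu\ge c|\zeta|^\alpha$ for large $|\zeta|$, with some $\alpha>1$.
\item[(d)] $\nu\ge g\,dz$ with $0\le g\in C^1(\R_0^m)$, and there are $\alpha,q>0$ such that $\int_{\rho\le|z|\le1}g\,dz\ge c\rho^{-\alpha}$ and $\int_{\rho\le|z|\le1}|\nabla g|\,dz\le C\rho^{-q}$ for small $\rho$.
\end{enumerate}
\end{prop}

\textit{Proof}. In (a)--(c) we take $\pi=\frac12(\nu'\otimes\delta_0+\delta_0\otimes\nu')$ for a suitable $\nu'\le\nu$. In (a) and (b) let $\gamma=1/8$ and $r=R=\Lambda^{-3/4}$.

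(a) Scaling $\nu_\rho$ down, we may assume $s_\rho\le\rho^2\log^2\rho$. Let $\nu'$ be the maximum of the $\nu_\rho$ over dyadic $\rho\in[\Lambda^{-9/8}/2,\Lambda^{-7/8}]$. Its second moment is $O(\Lambda^{-7/4}\log^2\Lambda)$. For (iii), use the $\rho$ with $1/2<\rho|\zeta|\le1$.

(b) On each of the half-axes let $\nu'=k_\Lambda\,ds/s$ on $(0,\Lambda^{-13/16}]$, where $k_\Lambda\le\log\Lambda$ tends to infinity slowly enough. The integral in (iii) is at least $ck_\Lambda\log\Lambda$.

(c) Take $\gamma\le1/5$ with $\alpha(1-\gamma)>1+\gamma$, $r=R=\Lambda^{-(1+\gamma)/2}$, and $\nu'=c_1r^2 1_{|z|\le r}\,\nu$ with $c_1$ small. Since $\nu(|z|>r)\le Cr^{-2}$, the integral in (iii) exceeds a positive power of $\Lambda$.

(d) Let $\beta=1/(2q+2)$ and $\gamma<\min(\alpha,1)\beta/8$. Put $A=\{\Lambda^{-\beta}\le|z|\le\Lambda^{-4\gamma}\}$. Then $\int_Ag\ge c\Lambda^{\alpha\beta}$, and $\int_A|g(z+h)-g(z)|\,dz\to0$ uniformly for $|h|\le\Lambda^{-1+\gamma}$. Scale $1_A(z)\min\{g(z),g(z+h)\}\,dz$ down to mass $\log^2\Lambda$ and put $z'=z+h$. Average over $h$ in this ball and symmetrize. The conditions hold with $r=\Lambda^{-1+2\gamma}$ and $R=\Lambda^{-3\gamma}$. \qed

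\begin{rem}\rm
For $m=1$, (a) is Kallenberg's condition \cite{Ka}: $\int_{|z|\le\rho}z^2d\nu/(\rho^2|\log\rho|)\to\infty$. Case (a) also covers independent coordinates which each satisfy that condition, and Picard's order and non-degeneracy conditions. The measures of \cite{T} satisfy the first inequality in (d). They are therefore covered whenever the gradient of their density obeys the second.
\end{rem}

The elliptic theorem uses the following assumption instead of Assumptions \ref{A2}--\ref{A4}.

\begin{ass}\label{A5}
There is $\alpha\in(0,2]$, and for each $\rho\in(0,1]$ there is a Borel function $0\le\chi_\rho(y,z)\le1$, such that uniformly in $y$ and $\rho$
\[
\Sigma_\rho:=aa^\top+\int b_zb_z^\top\chi_\rho\,d\nu\ge c\rho^{2-\alpha}I_d,\qquad \int|b_z|^4\chi_\rho\,d\nu\le C\rho^{4-\alpha}.
\]
\end{ass}

The uniform ellipticity of $a$ assumed in \cite{T} is the case $\alpha=2$, $\chi_\rho=0$. In general the diffusion and the jumps may each be degenerate.

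\section{Main theorems\label{sec3}}

Below, $\varphi$ is any Borel function of at most polynomial growth. We begin with the derivatives in the initial point.

\begin{thm}\label{thm1}
Let Assumptions \ref{A1}--\ref{A4} hold and let $T>0$. Then $x_T$ has a density $p_T(x,y)$, and $p_T\in C_b^\infty(\R^{2d})$. The function $x\mapsto\E[\varphi(x_T)]$ is smooth, and for every $k\ge1$
\begin{equation}\label{bel}
\nabla_x^k\,\E[\varphi(x_T)]=\E\big[\varphi(x_T)\,\Gamma_T^{(k)}\big],
\end{equation}
where $\Gamma_T^{(k)}=(\nabla_x^kp_T/p_T)(x,x_T)$. Moreover, $\sup_x\E|\Gamma_T^{(k)}|^p<\infty$ for all $p<\infty$.
\end{thm}

Next, let the coefficients depend smoothly on a parameter $\varepsilon$ in an open subset of $\R^l$.

\begin{thm}\label{thm2}
Suppose that Assumptions \ref{A1} and \ref{A2} hold uniformly in $\varepsilon$, with the bounds on $\nabla^k$ valid for the derivatives in $(\varepsilon,y)$. Suppose also that Assumption \ref{A3} holds for each $\varepsilon$, and that Assumption \ref{A4} holds. Then $\E[\varphi(x_T)]$ is $C^1$ in $\varepsilon$ for every $T>0$, and
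\[
\partial_\varepsilon\,\E[\varphi(x_T)]=\E\big[\varphi(x_T)\,\Gamma_T^{\varepsilon}\big],
\]
where $\Gamma_T^\varepsilon$ is $\sigma(x_T)$-measurable, does not depend on $\varphi$, and has all moments.
\end{thm}

In the elliptic case the coefficients may grow linearly, and $I_d+\nabla b_z$ may be singular.

\begin{thm}\label{thm3}
Let Assumptions \ref{A1} and \ref{A5} hold and let $0<T\le1$. Then $x\mapsto\E[\varphi(x_T)]$ is smooth, and \eqref{bel} holds with $\sigma(x_T)$-measurable weights such that
\begin{equation}\label{sharp}
\sup_x\big(\E|\Gamma_T^{(k)}|^p\big)^{1/p}\le C_{k,p}\,T^{-k/\alpha}\qquad(k\ge1,\ 1\le p<\infty).
\end{equation}
Define
\[
G_t^\rho=\frac1t\int_0^t\Big\{dW_s^\top a^\top+\int\chi_\rho\,b_z^\top\,d\tilde\mu\Big\}\,\Sigma_\rho^{-1}Z_{s-},
\]
where all coefficients are evaluated at $x_{s-}$. Then, for bounded $\varphi$ and $\rho\in(0,1]$,
\begin{equation}\label{explicit}
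\big|\nabla_x\E[\varphi(x_T)]-\E[\varphi(x_T)\,G^\rho_{T/2}]\big|\le C\rho\,T^{-2/\alpha}\|\varphi\|_\infty .
\end{equation}
\end{thm}

\begin{rem}\rm
If $\Gamma$ is any integrable weight for \eqref{bel}, then $\E[\Gamma\,|\,x_T]=\Gamma_T^{(k)}$. Thus our weights have the least $L^p$ norms. The exponent in \eqref{sharp} is optimal. Indeed, if $x_t-x$ is a truncated $\alpha$-stable process, then $\varphi(y)=e^{i\xi\cdot y}$ with $|\xi|=T^{-1/\alpha}$ gives $\E|\Gamma_T^{(k)}|\ge cT^{-k/\alpha}$.
\end{rem}

\section{Proofs\label{sec4}}

We first show that uniform bounds on derivatives already produce weights with all moments. We need an elementary inequality. Let $v=w_0+\dv w$ be smooth and $0\le k<n$. Then
\begin{equation}\label{interp}
|\nabla^kv(x)|\le C\Big(h^{-k}\sup_{B(x,h)}|w_0|+h^{-k-1}\sup_{B(x,h)}|w|+h^{n-k}\|\nabla^nv\|_\infty\Big).
\end{equation}
To see this, compare $\nabla^kv$ with its convolution at scale $h$ against a kernel in $C_c^\infty(B(0,1))$ which has integral one and vanishing moments of orders $1,\dots,n$.

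\begin{lem}\label{weights}
Let $T\le T_0$ and $L\ge1$. Suppose that for all $k,J\ge1$
\begin{equation}\label{sup}
\|\nabla^kP_tf\|_\infty\le C_{k,J}L^k\|f\|_\infty\qquad(f\in C_c^\infty,\ T/J\le t\le T).
\end{equation}
Then \eqref{bel} holds with $\sigma(x_T)$-measurable weights, and $\|\Gamma_T^{(k)}\|_{L^p}\le CL^k$ for all $p<\infty$. Moreover, for Borel $0\le f\le1$, $0<\eta<1$ and $\epsilon\ge P_Tf(x)$,
\begin{equation}\label{harnack}
P_Tf\le C\epsilon\quad\text{on }B(x,\epsilon^\eta/L).
\end{equation}
The constants do not depend on $x$, $T$ or $L$, except through the $C_{k,J}$.
\end{lem}

\textit{Proof}. By the Arzel\`a-Ascoli theorem, \eqref{sup} persists under bounded pointwise limits of $f$, and the derivatives converge. Hence it holds for all bounded Borel $f$, and $A\mapsto\nabla^kP_T1_A(x)$ is a finite signed measure.

Let $0\le f\le1$ and $t=T/J$. We claim that for $1\le j\le J$ and every $q\in(1/j,1]\cup\{1\}$,
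\begin{equation}\label{self}
|\nabla P_{jt}f|\le CL\,(P_{jt}f)^{1-q}.
\end{equation}
For $j=1$ this is \eqref{sup}. Suppose that it holds for $g=P_{jt}f$, and put $\epsilon=P_tg(x)$. We may assume $\epsilon>0$, since otherwise $x$ is a minimum point of $P_tg$. For $\sigma\in(0,1]$, write $s=F_1(s)+F_2(s)$ on $[0,1]$ with smooth functions such that $0\le F_1\le2\sigma$, $F_2=0$ on $[0,\sigma]$, and $0\le F_2'\le1$. Apply \eqref{sup} to $F_1(g)$ and the chain rule to $F_2(g)$. For any $\eta>0$ this gives
\begin{align*}
|\nabla P_tg(x)|&\le CL\sigma+\E\big[|\nabla g(x_t)|\,1_{g(x_t)>\sigma}\,|Z_t|\big]\\
&\le CL\big(\sigma+\sigma^{-q}\,\E[g(x_t)|Z_t|]\big)\le CL\big(\sigma+\sigma^{-q}\epsilon^{1-\eta}\big).
\end{align*}
The last step uses H\"older's inequality, \eqref{flow} and $g\le1$. The choice $\sigma=\epsilon^{(1-\eta)/(1+q)}$ proves \eqref{self} at step $j+1$ with any exponent larger than $q/(1+q)$. The claim follows by induction.

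Taking $J$ large, we see that $(P_Tf+\epsilon)^\eta$ is $CL$-Lipschitz for each $\epsilon>0$. This proves \eqref{harnack}. Now use \eqref{interp} with $v=w_0=P_Tf$, $h=\epsilon^\eta/L$ and $n$ large, and let $\epsilon\searrow P_Tf(x)$. We obtain
\[
|\nabla^kP_Tf(x)|\le CL^k\,(P_Tf(x))^{1-k\eta}.
\]
So the signed measure above has a density with respect to the law of $x_T$. Taking for $f$ the indicator of a level set of a component of this density, we find that its weak $L^{1/(k\eta)}$ norm is at most $CL^k$. As $\eta$ is arbitrary, all moments are bounded as stated. For unbounded $\varphi$, truncate. By \eqref{flow} and the Cauchy-Schwarz inequality, both sides of \eqref{bel} converge locally uniformly in $x$. \qed

\subsection{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Assumptions \ref{A1}--\ref{A4} hold in this subsection.

\begin{lem}\label{sob}
We have $\E\|f\circ\phi_t\|^2\le e^{Ct}\|f\|^2$. Let $G$ be a random smooth function with $\sup_x\E|\nabla^kG(x)|^p<\infty$ for all $k,p$. Then $f\mapsto\E[G\,f\circ\phi_t]$ is bounded on $H^n$ for every $n\in\mathbb Z$, uniformly in $t\le T$.
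\end{lem}

\textit{Proof}. The map $\psi_z=\id+b_z$ is a proper local diffeomorphism of $\R^d$, hence a diffeomorphism. The determinant of $\nabla\psi_z^{-1}$ is bounded, and equals $1-\dv b_z+O(|z|^2)$ for small $z$. Changing variables and integrating by parts, we get $\int\mathcal Lh\le C\int h$ for rapidly decreasing smooth $h\ge0$. Apply this to $h=P_t|f|^2$ with $f\in C_c^\infty$. Gronwall's lemma gives the first assertion.

The case $n=0$ of the second assertion follows by the Cauchy-Schwarz inequality, and the case $n>0$ by the chain rule. For $n<0$ use induction and the identity
\[
\E[G\,(\partial_if)\circ\phi_t]=\sum_j\partial_j\E\big[G\,[U_t]_{ji}\,f\circ\phi_t\big]-\sum_j\E\big[\partial_j(G\,[U_t]_{ji})\,f\circ\phi_t\big].
\]
\qed

We may assume that $K$ is non-decreasing and that $K(\Lambda)\le\log\Lambda$. Put
\[
\delta=\delta(\lambda)=\big(K(\log\lambda)^{1/2}\log\lambda\big)^{-1}.
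\]
As $\lambda\to\infty$, we then have $\delta\ge(\log\lambda)^{-2}$ and
\begin{equation}\label{delta}
\delta\log\lambda\to0,\qquad \delta\,K(\lambda^\beta)\log\lambda^\beta\to\infty\quad\text{for each }\beta>0 .
\end{equation}
Let $\kappa=\gamma/10$, and let $\Pi_\lambda$ be the Fourier projection onto $\{\lambda^{1-\kappa}\le|\xi|\le\lambda^{1+\kappa}\}$. The main step is a spectral gap at high frequencies.

\begin{prop}\label{gap}
$\limsup_{\lambda\to\infty}\|P_{\delta(\lambda)}\Pi_\lambda\|_{L^2\to L^2}<1$.
\end{prop}

Its proof needs three lemmas. For large $\Lambda$, take $r,R,\pi$ from Assumption \ref{A4}. By (i),
\[
\gamma\le1/5,\qquad r\le\Lambda^{-(1+\gamma)/2},\qquad R\le\Lambda^{-3\gamma}.
\]
Let $W^0,W^1$ be Brownian motions in $\R^{m'}$, and let $\mu^0,\mu^1$ be Poisson random measures with intensities $dt\,d(\nu-\pi_1)$ and $dt\,d\pi$, all independent. We define three flows.
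\begin{itemize}
\item $\phi^0$ solves \eqref{sde} with the noises $\sqrt{1-r^2}\,W^0$ and $\mu^0$, the latter with its own compensator.
\item $\phi^+$ solves the equation of $\phi^0$ with the extra term $ra\,dW^1+\int b_z\,d\tilde\mu^1$.
\item $\phi^-$ solves the equation of $\phi^0$ with the extra term $-ra\,dW^1+\int b_{z'}\,d\tilde\mu^1$.
\end{itemize}
Both $\phi^+$ and $\phi^-$ have the law of $\phi$. Put
\[
N_t=\Big(2rW^1_t,\ \int_0^t\!\!\int(z-z')\,d\tilde\mu^1\Big),\qquad \cI_t=\sum_{i=1}^M\int_0^t(\phi^0_{s-})^*V_i\,dN^i_s .
\]
For a random field $F$ depending on $\Lambda$, we write $F=\cO(c_\Lambda)$ if for all $k,p$ and $\eta>0$ the $L^p$ norm of $\|F\|_{C^k(B(x,1))}$ is at most $Cc_\Lambda\Lambda^\eta$, uniformly in $x$.

\begin{lem}\label{couple}
Uniformly in $t\le1$,
\[
\phi_t^\pm-\phi_t^0=\cO(R),\qquad \cI_t=\cO(r),\qquad \phi_t^+-\phi_t^--(\nabla\phi_t^0)\,\cI_t=\cO(rR).
\]
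\end{lem}

\textit{Proof}. Fix $x$, and write $x^\pm,x^0$ for the solutions and $\Delta=x^+-x^-$. For $p\ge2$ we have $\int|z|^pd\pi\le R^p$ and $\int|z-z'|^pd\pi\le r^p$. Hence \eqref{kun} and Gronwall's lemma show that $x^\pm-x^0=O(R)$ and $\Delta,\cI=O(r)$ in every $L^p$. Put $E=|x^+-x^0|+|x^--x^0|$. Taylor's formula gives
\begin{align*}
a_i(x^+)-a_i(x^-)&=\nabla a_i(x^0)\Delta+O(E|\Delta|),\\
b_z(x^+)-b_z(x^-)&=\nabla b_z(x^0)\Delta+O(|z|E|\Delta|),\\
r\{a(x^+)+a(x^-)\}&=2r\,a(x^0)+O(rE),\\
b_z(x^+)-b_{z'}(x^-)&=\sum_j(z-z')_jV_{m'+j}(x^0)+O\big(|z-z'|(R+E)+|z'||\Delta|\big),
\end{align*}
the last line for $\pi$-almost all $(z,z')$.

Since $N$ is independent of $\phi^0$, the product rule shows that $(\nabla\phi^0)\cI$ solves the linear equation which is obtained from the equation of $\Delta$ by dropping these remainders. By \eqref{kun}, the remainders contribute $O(rR)$ in $L^p$. Gronwall's lemma gives $\Delta-(\nabla\phi^0)\cI=O(rR)$.

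All derivatives in $x$ of the three fields in the statement are bounded in every $L^p$, uniformly in $\Lambda$. We conclude with the interpolation inequality $\|F\|_{C^k(B)}\le C\|F\|_{L^2(B)}^{1-\eta}\|F\|_{H^n(B)}^\eta$ on unit balls, which holds for large $n$. \qed

From now on $\lambda$ tends to infinity along a sequence, whose index we suppress.

\begin{lem}\label{read}
Let $\Lambda=\lambda^\beta$ with $\beta>0$ fixed. Let $t\le\delta$ be a random time and $(\zeta_s)_{s\le t}$ an $\R^M$-valued process with bounded paths, jointly independent of $N$. If $\exp(i\int_0^t\zeta_s\cdot dN_s)\to1$ in probability, then
\[
\delta^{-1}\,\E\,\mathrm{Leb}\{s\le t\,;\,2\Lambda^{1-\gamma}\le|\zeta_s|\le\Lambda^{1+\gamma}\}\to0 .
\]
\end{lem}

\textit{Proof}. The L\'evy process $N$ is symmetric, with exponent
\[
\Psi(\zeta',\zeta'')=2r^2|\zeta'|^2+\int\{1-\cos\zeta''\cdot(z-z')\}\,d\pi .
\]
By (i) and (iii), $\Psi\ge K(\Lambda)\log\Lambda$ on the range in the statement. Conditioning on $(t,\zeta)$ gives $\E\exp(-\int_0^t\Psi(\zeta_s)ds)\to1$. Thus $\int_0^t\Psi(\zeta_s)ds\to0$ in probability, and \eqref{delta} completes the proof. \qed

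The next lemma plays the role of Norris's lemma, but needs only convergence in probability. Fix points $x$ and unit vectors $\theta$, both depending on $\lambda$. Let $Y$ be a sequence of random smooth vector fields.

We say that $Y$ \emph{converges} to a fixed field $\bar Y\in C_b^\infty$ if $\|Y-\bar Y\|_{C^k(B(x,j))}\to0$ in probability for all $k,j$. We say that $Y$ is \emph{null} if, for some $c\in(0,1]$ and $\beta>0$,
\begin{equation}\label{null}
\lambda^\beta\,\theta\cdot(\phi_t^*Y)(x)\to0\quad\text{in probability},
\end{equation}
where $t$ is uniform on $[0,c\delta]$ and $Y,\phi,t$ are independent. Let $\mathcal N$ be the set of limits of null sequences.

\begin{lem}\label{bracket}
If $\bar Y\in\mathcal N$, then $\theta\cdot\bar Y(x)\to0$, and $[V_i,\bar Y]\in\mathcal N$ for $0\le i\le M$.
\end{lem}

\textit{Proof}. Since $\delta\to0$, \eqref{flow} shows that pulling back by an independent flow up to a time at most $\delta$ does not change the limit of a sequence. With \eqref{null}, this proves the first assertion.

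We use two closure properties of null sequences.
\begin{itemize}
\item A linear combination of null sequences is null if its random coefficients are bounded in probability by a power of $\log\lambda$.
\item Let $Y$ satisfy \eqref{null}. Let $\phi'$ be an independent copy of the flow, and $\sigma\le c\delta/2$ an independent time. Then $\phi_\sigma'^*Y$ is null, because $\phi_t^*\phi_\sigma'^*Y$ has the law of $\phi_{t+\sigma}^*Y$.
\end{itemize}
Now let $Y$ satisfy \eqref{null} and converge to $\bar Y$. Take $\sigma$ uniform on $[0,c\delta/2]$ and put $Y'=\phi_\sigma'^*Y$. This sequence is null and converges to $\bar Y$.

\smallskip
\emph{Step 1: $[V_i,Y']$ is null for $1\le i\le M$.} Use the coupling with $\Lambda=\lambda^\beta$, independently of $Y$ and $t$. Both $\phi^+$ and $\phi^-$ satisfy \eqref{null}. The variation of $\psi^*Y$ when $\psi$ is varied by $(\nabla\psi)\cI$ is $[\cI,\psi^*Y]$. Hence Lemma \ref{couple} and Taylor's formula give, at the point $x$ and for every $\eta>0$,
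\[
(\phi_t^+)^*Y-(\phi_t^-)^*Y=[\cI_t,(\phi_t^0)^*Y]+O_{\mathbb P}(rR\Lambda^\eta).
\]
Since $\Lambda rR\le\Lambda^{-\gamma}$, we obtain $\int_0^t\zeta_s\cdot dN_s\to0$ in probability, where
\[
\zeta_s^i=\Lambda\,\theta\cdot[(\phi_{s-}^0)^*V_i,(\phi_t^0)^*Y](x).
\]
This process is independent of $N$, and $\zeta_s/\Lambda$ is bounded in probability, uniformly in $s\le t$.

By Lemma \ref{read}, $|\zeta_s|\le2\Lambda^{1-\gamma}$ with probability tending to one when $(s,t)$ is uniform on the triangle $\{0\le s\le t\le c\delta\}$. Replacing $\phi^0$ by $\phi^+$ changes $\zeta_s/\Lambda$ by $O_{\mathbb P}(R\Lambda^\eta)$. Therefore
\[
|\theta\cdot[\phi_s^*V_i,\phi_t^*Y](x)|\le3\Lambda^{-\gamma}
\]
with probability tending to one. Restrict to the part of the triangle where $s\le c\delta/2$ and $t-s\le c\delta/2$. There the bracket has the law of $\phi_s^*[V_i,Y']$, since the flow has independent stationary increments. Thus $[V_i,Y']$ is null, and $[V_i,\bar Y]\in\mathcal N$.

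\smallskip
\emph{Step 2: an expansion.} Let $\tau=\delta^2$, $\Xi_t=(W_t,\int_0^t\!\int_{|z|\le1}z\,d\tilde\mu)$, and $S_{ij}=\int_0^\tau W^j\circ dW^i$. We claim that for deterministic $X$ in a bounded set of $C_b^{n}$, with $n=n(k)$ large,
\begin{equation}\label{taylor}
\phi_\tau^*X=X+\sum_{i=1}^M\Xi^i_\tau[V_i,X]+\sum_{i,j\le m'}S_{ij}[V_j,[V_i,X]]+\tau[V_0,X]+o_{\mathbb P}(\tau)
\end{equation}
in $C^k$ on balls of fixed radius, uniformly in $X$ and in the centre. It\^o's formula gives
\[
d\phi_t^*X=\phi_t^*[V_0,X]\,dt+\sum_{i\le m'}\phi_t^*[V_i,X]\circ dW^i+\sum_{i>m'}\phi_{t-}^*[V_i,X]\,d\Xi^i+\int\phi_{t-}^*Q_zX\,d\mu ,
\]
where
\[
Q_zX=\psi_z^*X-X-1_{|z|\le1}\sum_jz_j[V_{m'+j},X].
\]
For $|z|\le1$ we have $\|Q_zX\|_{C^k}\le C|z|^2\|X\|_{C^{k+2}}$.

Fix $\epsilon\in(0,1)$ and put $s_\epsilon=\int_{|z|\le\epsilon}|z|^2d\nu$. Outside an event of probability $O(\tau)$, no jump larger than $\epsilon$ occurs before $\tau$. So we may delete these jumps from $\mu$, keeping their compensator. Estimating the integrals in $L^2$, with values in a Sobolev space on the ball, we first get
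\[
\phi_t^*X=X+\sum_{j\le m'}W_t^j[V_j,X]+O\big(\sqrt{ts_\epsilon}+C_\epsilon t\big).
\]
Write the Stratonovich integral in It\^o form, and insert this expansion for the brackets in the integrands. The remainder in \eqref{taylor} is then $O(\tau\sqrt{s_\epsilon}+C_\epsilon\tau^{3/2})$ in $L^1$. Since $s_\epsilon\to0$ as $\epsilon\to0$, the claim follows.

\smallskip
\emph{Step 3: the drift.} Applying Step 1 twice, we find null sequences $Y^{ij}$ converging to $[V_j,[V_i,\bar Y]]$ for $i,j\le m'$. Take a further independent copy $\phi''$ of the flow, with its variables $\Xi$ and $S_{ij}$, and put
\[
\tilde Y=\tau^{-1}\Big(\phi_\tau''^*Y'-Y'-\sum_{i=1}^M\Xi_\tau^i[V_i,Y']-\sum_{i,j\le m'}S_{ij}Y^{ij}\Big).
\]
This sequence is null, by Step 1, the closure properties, and $\tau^{-1}\le\log^4\lambda$. Condition on $Y'$, cut it off outside a large ball around $x$, and apply \eqref{taylor}. Since $S_{ij}/\tau$ is tight, $\tilde Y$ converges to $[V_0,\bar Y]$. \qed

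\textit{Proof of Proposition \ref{gap}}. Suppose that the assertion fails. Since $\|P_\delta\|\le e^{C\delta}$, there are, along a sequence $\lambda\to\infty$, functions $f=\Pi_\lambda f$ with $\|f\|=1$ such that $u=P_\delta f$ satisfies $\|u\|\to1$. By Lemma \ref{sob},
\begin{equation}\label{var}
\E\|f\circ\phi_\delta-u\|^2=\E\|f\circ\phi_\delta\|^2-\|u\|^2\to0 .
\end{equation}
We shall find $(x,\theta)$ for which $V_1,\dots,V_M$ are null. Lemma \ref{bracket} then gives $\theta\cdot Y(x)\to0$ for every $Y\in\bigcup_j\mathcal V_j$, which contradicts Assumption \ref{A3}.

Use the coupling with $\Lambda=\lambda$ at time $\delta$, and omit the time index. Let $\Omega_x$ be the event that, with norms taken on $B(x,1)$,
\[
\|\phi^--\id\|_{C^2}\le\tfrac1{10},\qquad \|\cI\|_{C^1}\le r\lambda^\kappa,\qquad \|\phi^+-\phi^--(\nabla\phi^-)\cI\|_{C^1}\le rR\lambda^\kappa .
\]
By \eqref{flow} and Lemma \ref{couple}, $\sup_x\mathbb P(\Omega_x^c)\to0$. Put $\ell=\lambda^{-1/2}$ and $h=\cI(x)$. On $\Omega_x$ we have $|h|\le\ell\lambda^{-\gamma/2+\kappa}$, and for $y\in B(x,\ell)$
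\[
|\phi^+(y)-\phi^-(y+h)|\le C(r\ell\lambda^\kappa+rR\lambda^\kappa+r^2\lambda^{2\kappa})\le C\lambda^{-1-\gamma/2+\kappa}.
\]
The convex combinations of the maps $\phi^+$ and $\phi^-(\cdot+h)$ have Jacobian matrices within $1/5$ of $I_d$. They map $B(x,\ell)$ into $\phi^-(B(x,2\ell))$. Integrating $\nabla f$ along segments and changing variables, we get
\[
\int_{B(x,\ell)}|f\circ\phi^+(y)-f\circ\phi^-(y+h)|^2dy\le C\lambda^{-2-\gamma+2\kappa}\int_{B(x,2\ell)}|\nabla f|^2\circ\phi^-\,dy .
\]

Let $g\in C_c^\infty(B(0,1))$ with $\|g\|=1$, and put $g_x(y)=\ell^{-d/2}g((y-x)/\ell)$. On $\Omega_x$, the triangle inequality yields
\begin{align*}
\|(g_xu)(\cdot+h)-g_xu\|^2\le C\ell^{-d}\int_{B(x,3\ell)}\Big\{&\lambda^{-\gamma+2\kappa}\big(|u|^2+\lambda^{-2}|\nabla f|^2\circ\phi^-\big)\\
&+|f\circ\phi^+-u|^2+|f\circ\phi^--u|^2\Big\}\,dy .
\end{align*}
Integrate over $x$ and take expectations. The right side tends to zero by \eqref{var}, Lemma \ref{sob} and $\|\nabla f\|\le\lambda^{1+\kappa}$.

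Let $\mathfrak m=|\widehat{g_xu}(\xi)|^2dx\,d\xi$, with the unitary Fourier transform. This is a deterministic measure of mass $\|u\|^2\to1$. Plancherel's theorem and $\sup_x\mathbb P(\Omega_x^c)\to0$ give
\[
\int\E\big|e^{i\xi\cdot\cI(x)}-1\big|^2\,\mathfrak m(dx,d\xi)\to0 .
\]
The $\xi$-marginal of $\mathfrak m$ is $|\hat u|^2*|\hat g_0|^2$. By Lemma \ref{sob}, $\|u\|_{H^{\pm1}}\le C\lambda^{\pm1+\kappa}$. Hence the mass of $\mathfrak m$ outside $\{\lambda^{1-2\kappa}\le|\xi|\le\lambda^{1+2\kappa}\}$ tends to zero. We can therefore choose $(x,\xi)$, with $\xi$ in this range, such that $e^{i\xi\cdot\cI(x)}\to1$ in probability.

Put $\theta=\xi/|\xi|$ and apply Lemma \ref{read} with $t=\delta$ and $\zeta_s^i=\xi\cdot((\phi^0_{s-})^*V_i)(x)$. As $\zeta_s/|\xi|$ is bounded in probability, we get
\[
|\theta\cdot((\phi_s^0)^*V_i)(x)|\le2\lambda^{-\gamma+2\kappa}
\]
with probability tending to one, for $s$ uniform on $[0,\delta]$. Replacing $\phi^0$ by $\phi^+$ costs $\cO(R)$. So $V_1,\dots,V_M$ are null, as required. \qed

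\textit{Proof of Theorem \ref{thm1}}. Let $\|f\|=1$, with $\hat f$ supported in $\{\lambda\le|\xi|\le2\lambda\}$. The boundedness of $P_t$ on $H^{\pm n}$ gives $\|(1-\Pi_\lambda)P_tf\|\le C_n\lambda^{-\kappa n}$ for $t\le T$. By Proposition \ref{gap}, there is $c>0$ such that for large $\lambda$ and $j\delta\le T$
\[
\|P_{(j+1)\delta}f\|\le(1-c)\|P_{j\delta}f\|+C_n\lambda^{-\kappa n}.
\]
Iterate $\lfloor T/\delta\rfloor$ times. Since $\delta\log\lambda\to0$, the norm $\|P_Tf\|$ decays faster than any power of $\lambda$. So does $\|P_Tf\|_{H^n}$, by interpolation with the bound $\|P_Tf\|_{H^{2n}}\le C\lambda^{2n}$. Summing over dyadic frequencies, we conclude that
\begin{equation}\label{smooth}
P_T:H^{-n}\to H^n\quad\text{is bounded for all }n\text{ and }T>0 .
\end{equation}
In particular $P_T$ has the kernel $p_T(x,y)=(P_T\delta_y)(x)$, which belongs to $C_b^\infty(\R^{2d})$.

Let $f\in C_c^\infty$ with $|f|\le1$. Write $f=\sum_{j\in\mathbb Z^d}f_j$, using a partition of unity by translates of one test function. For $T/J\le t\le T$, \eqref{smooth} and Lemma \ref{sob} give $\|P_tf_j\|_{C^n}\le C_n$. By \eqref{flow} with $k=0$, $|P_tf_j(y)|\le C_n(1+|y-j|)^{-n}$ for all $n$. Now \eqref{interp}, with $h=(1+|x-j|)^{-d-1}$, shows that
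\[
|\nabla^kP_tf_j(x)|\le C(1+|x-j|)^{-d-1}.
\]
Summing over $j$ gives \eqref{sup} with $L=1$, and Lemma \ref{weights} applies. Testing \eqref{bel} against $\varphi\in C_c^\infty$ identifies the weight with $\nabla_x^kp_T/p_T$. \qed

\textit{Proof of Theorem \ref{thm2}}. Proposition \ref{gap} holds uniformly for $\varepsilon$ in a compact set. Indeed, in its proof we may let $\varepsilon$ vary along a convergent sequence. The fields $V_i$ then converge in $C_b^\infty$, and we contradict Assumption \ref{A3} at the limiting parameter. Thus all the bounds above are locally uniform in $\varepsilon$. It suffices to treat one coordinate of $\varepsilon$.

For $f\in C_c^\infty$ we have $\partial_\varepsilon P_tf=\E[\nabla f(\phi_t)\,\partial_\varepsilon\phi_t]$. The field $\partial_\varepsilon\phi_t$ and its derivatives in $x$ have bounded moments, by \eqref{flow} for the process $(\varepsilon,x_t)$. By Lemma \ref{sob}, $\partial_\varepsilon P_t$ maps $H^{n+1}$ to $H^n$ for all $n\in\mathbb Z$. The identity
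\[
\partial_\varepsilon P_T=(\partial_\varepsilon P_{T/2})P_{T/2}+P_{T/2}\,\partial_\varepsilon P_{T/2}
\]
and \eqref{smooth} show that $\partial_\varepsilon P_T$ maps $L^2$ to every $H^n$.

Let $|f|\le1$, and put $v=\partial_\varepsilon P_Tf$ and $G=U_T\,\partial_\varepsilon\phi_T$. Then $v=w_0+\dv w$, where
\[
w=\E[f(\phi_T)\,G],\qquad w_0=-\E[f(\phi_T)\dv G].
\]
H\"older's inequality gives $|w|+|w_0|\le C_\eta(P_T|f|)^{1-\eta}$. The partition of unity argument in the previous proof now yields $\|v\|_{C^n}\le C_n$. Combining \eqref{interp} with \eqref{harnack} for $|f|$, we obtain
\[
|v(x)|\le C_\eta\,(P_T|f|(x))^{1-\eta}\quad\text{for every }\eta>0 .
\]
Thus $f\mapsto v(x)$ is a finite signed measure, and the last bound extends to indicator functions. As in Lemma \ref{weights}, this measure has a density with respect to the law of $x_T$, with all moments bounded locally uniformly in $\varepsilon$.

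Finally, the densities $p_T$ and the moments of $x_T$ are bounded locally uniformly in $\varepsilon$. So there are $f_n\in C_c^\infty$ such that $\E|(\varphi-f_n)(x_T)|^2\to0$ locally uniformly in $\varepsilon$. The formula passes to the limit. \qed

\subsection{Proof of Theorem \ref{thm3}}

Only Assumptions \ref{A1} and \ref{A5} are used here. We start from a formula which has a bias.

\begin{lem}\label{approx}
For $f\in C_b^\infty$ and $t,\rho\in(0,1]$, we have $\E|G_t^\rho|^2\le Ct^{-1}\rho^{\alpha-2}$ and
\[
\big|\nabla P_tf(x)-\E[f(x_t)\,G_t^\rho]\big|\le C\rho\,\sup_{s\le t}\|\nabla^2P_sf\|_\infty .
\]
\end{lem}

\textit{Proof}. For $v\in\R^d$,
\begin{equation}\label{quad}
|a^\top\Sigma_\rho^{-1}v|^2+\int|b_z^\top\Sigma_\rho^{-1}v|^2\chi_\rho\,d\nu=v^\top\Sigma_\rho^{-1}v\le C\rho^{\alpha-2}|v|^2 .
\end{equation}
This gives the first bound. Put $u_s=P_{t-s}f$ and $\mathfrak B_zu(y)=u(y+b_z(y))-u(y)$. By It\^o's formula and the backward equation,
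\[
f(x_t)=P_tf(x)+\int_0^t(\nabla u_s\,a)(x_s)\,dW_s+\int_0^t\!\!\int\mathfrak B_zu_s(x_{s-})\,d\tilde\mu .
\]
Hence
\[
\E[f(x_t)G_t^\rho]=\frac1t\int_0^t\E\Big[\Big\{\nabla u_s\,aa^\top+\int\mathfrak B_zu_s\,b_z^\top\chi_\rho\,d\nu\Big\}\Sigma_\rho^{-1}(x_s)\,Z_s\Big]ds .
\]
If $\mathfrak B_zu_s$ is replaced by $\nabla u_s\,b_z$, the expectation becomes $\E[\nabla u_s(x_s)Z_s]=\nabla P_tf(x)$. The difference between the two expressions is at most $\|\nabla^2u_s\|_\infty|b_z|^2$. By the Cauchy-Schwarz inequality, Assumption \ref{A5} and \eqref{quad},
\[
\int|b_z|^2\,|b_z^\top\Sigma_\rho^{-1}v|\,\chi_\rho\,d\nu\le C\rho^{2-\alpha/2}\rho^{\alpha/2-1}|v|=C\rho|v| .
\]
The second bound follows from \eqref{flow}. \qed

\textit{Proof of Theorem \ref{thm3}}. Let $f\in C_b^\infty$ and $t\le1$. Lemma \ref{approx} and \eqref{flow} give
\begin{equation}\label{bias}
\|\nabla P_tf\|_\infty\le Ct^{-1/2}\rho^{\alpha/2-1}\|f\|_\infty+C\rho\big(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\big).
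\end{equation}
Fix $A\ge1$, and put $\lambda_j=2^jAt^{-1/\alpha}$ and $q_j=t\lambda_j^\alpha\ge1$. Let $\varrho_j$ be a mollifier at scale $1/\lambda_j$. Write $f=\sum_{j\ge0}f_j$, with $f_0=f*\varrho_0$ and $f_j=f*(\varrho_j-\varrho_{j-1})$. For $j\ge1$ and $i=0,1,2$ we have $\|\nabla^if_j\|_\infty\le C\lambda_j^{i-1}\|\nabla f\|_\infty$. Using \eqref{bias} with $\rho=\lambda_j^{-1}q_j^{-1/4}$, we get
\[
\|\nabla P_tf_j\|_\infty\le Cq_j^{-1/4}\|\nabla f\|_\infty .
\]
Also $\|\nabla P_tf_0\|_\infty\le C\lambda_0\|f\|_\infty$. Summation yields
\begin{equation}\label{DF}
\|\nabla P_tf\|_\infty\le CA^{-\alpha/4}\|\nabla f\|_\infty+CAt^{-1/\alpha}\|f\|_\infty ,
\end{equation}
where $C$ does not depend on $A$.

The number $M_1=\sup_{t\le1}t^{1/\alpha}\|\nabla P_tf\|_\infty$ is finite, because $f$ is smooth. Applying \eqref{DF} to $P_{t/2}f$ at time $t/2$, we obtain
\[
M_1\le CA^{-\alpha/4}M_1+CA\|f\|_\infty .
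\]
For large $A$ this gives $M_1\le C\|f\|_\infty$.

Let $k\ge2$. By the chain rule and \eqref{flow}, both $\nabla^kP_tf$ and $\nabla P_t\nabla^{k-1}f$ differ from $P_t\nabla^kf$ by at most $C\sqrt t\sum_{j=1}^k\|\nabla^jf\|_\infty$. Therefore
\[
\|\nabla^kP_tf\|_\infty\le Ct^{-1/\alpha}\|\nabla^{k-1}f\|_\infty+C\sqrt t\sum_{j=1}^k\|\nabla^jf\|_\infty .
\]
Apply this to $P_{t/2}f$ at time $t/2$, and argue by induction on $k$. The finite number $M_k=\sup_{t\le t_0}t^{k/\alpha}\|\nabla^kP_tf\|_\infty$ satisfies
\[
M_k\le C\|f\|_\infty+C\sqrt{t_0}\,M_k .
\]
Choose $t_0$ small, and use $P_t=P_{t_0}P_{t-t_0}$ for $t>t_0$. We conclude that
\[
\|\nabla^kP_tf\|_\infty\le C_kt^{-k/\alpha}\|f\|_\infty\qquad(0<t\le1).
\]
This is \eqref{sup} with $L=T^{-1/\alpha}$, so Lemma \ref{weights} gives \eqref{bel} and \eqref{sharp}. Finally, Lemma \ref{approx} with $t=T/2$ and $f=P_{T/2}\varphi$, together with the Markov property, gives \eqref{explicit}. \qed

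\section{Examples\label{sec5}}

\begin{exa}[one atomic noise in dimension three]\rm
Let $m'=0$, $m=1$, $a_0(y)=(\cos y_3,\sin y_3,0)$ and $b_z=(0,0,z)$. Let $\nu=\sum_{j\ge1}k_j\delta_{2^{-j}}$, where $k_j/j\to\infty$ and $\sum_jk_j4^{-j}<\infty$. The fields $V_1$, $[V_0,V_1]$ and $[V_1,[V_0,V_1]]$ are orthonormal, and Proposition \ref{suff} (a) applies. So Theorem \ref{thm1} holds. For $k_j=j\log j$, the measure satisfies no polynomial order condition. \qed
\end{exa}

\begin{exa}[self-decomposable noise]\rm
Suppose that $x_t-x$ is a pure jump L\'evy process with exponent $\psi$. If \eqref{bel} holds for all $k$ and $T$ with integrable weights, then $|\xi|^ke^{-T\operatorname{Re}\psi(\xi)}$ is bounded for all $k$ and $T$. This forces the Hartman-Wintner condition $\operatorname{Re}\psi(\xi)/\log|\xi|\to\infty$; compare \cite{KS}.

Now let the coordinates of the noise be independent and self-decomposable. Their L\'evy measures are then $k_i(s)\,ds/|s|$, with $k_i$ non-increasing in $|s|$ on each half-line. If $k_i(0+)+k_i(0-)<\infty$ for some $i$, the Hartman-Wintner condition fails. Otherwise Proposition \ref{suff} (b) applies. Hence the conclusion of Theorem \ref{thm1} holds for every system satisfying Assumptions \ref{A1}--\ref{A3} if and only if the noise satisfies the Hartman-Wintner condition. \qed
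\end{exa}

\begin{exa}[the Hartman-Wintner condition does not suffice]\rm
By Proposition \ref{suff} (c), the bound
\[
\Psi(\xi):=\int(1-\cos\xi z)\,d\nu\ge c|\xi|^\alpha\qquad(|\xi|\text{ large})
\]
is enough for Theorem \ref{thm1} when $\alpha>1$. We show that it is not enough for any $\alpha\in(0,1)$, even for an elliptic equation on the line. We do not know the answer for $\alpha=1$.

Let $\epsilon_1=1/100$. Given $\epsilon_n$, choose $h_n\in\{2^{-j}\}$ with $4h_n^{1/2}\le\epsilon_n$ and $h_n^{2-2\alpha}\le1/n$. Define $\epsilon_{n+1}$ by $\epsilon_{n+1}^{2-2\alpha}=h_n^2/n$. Put
\[
\nu'=\sum_n\ \sum_{1\le j\le\epsilon_n/h_n}h_n(jh_n)^{-1-2\alpha}\,\delta_{jh_n},
\]
and let $\nu$ be the image of $\nu'$ under $w\mapsto e^w-1$. We bound $\Psi$ from below in two ranges, which together cover all large $\xi$.

Let $h_n^{-2}\le\xi\le h_{n+1}^{-1}$. The atoms of level $n+1$ with $w\le1/\xi$ give
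\[
\Psi(\xi)\ge c\min(\xi^2h_n^2/n,\ \xi^{2\alpha})\ge c\xi^\alpha .
\]
Let $h^{-1}\le\xi\le h^{-2}$ with $h=h_n$, and put $k=\lfloor(\xi h^2)^{-1/2}\rfloor$. For $2k\le j<3k$, consider the phases $\xi(e^w-1)$ at $w=(j-k)h$, $jh$ and $(j+k)h$. Their second difference is $2\xi e^{jh}(\cosh kh-1)$, which lies in $[1/4,2]$. So one of the three phases is at distance at least $1/20$ from $2\pi\mathbb Z$. Summing over these $k$ disjoint triples gives $\Psi(\xi)\ge c(kh)^{-2\alpha}\ge c\xi^\alpha$.

Now take $a_0=0$, $m'=0$, and $b_z=\log(1+z)$ on the support of $\nu$, extended smoothly. Assumptions \ref{A1}--\ref{A3} hold, and $x_t-x$ is a L\'evy process with L\'evy measure $\nu'$. At $\xi_n=2\pi/h_n$, the levels up to $n$ contribute nothing to the real part of its exponent, and the later levels contribute $O(1/n)$. Hence $|\E e^{i\xi_nx_T}|\to1$. Thus $x_T$ has no density, and no integrable first order weight exists. \qed
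\end{exa}

\begin{exa}[cylindrical stable noise]\rm
Consider $dx_t=a_0(x_t)\,dt+\sigma(x_{t-})\,dX_t$, where $\sigma\in C_b^\infty$ has a bounded inverse and $a_0$ is as in Assumption \ref{A1}. Let the coordinates of $X$ be independent truncated or tempered stable processes, with indices $\alpha_i\in(0,2)$, and put $\alpha=\min_i\alpha_i$. On the $i$-th axis, take $\chi_\rho=\rho^{\alpha_i-\alpha}1_{|z|\le\rho}$. Assumption \ref{A5} holds, so \eqref{sharp} is valid for every $\alpha\in(0,2)$.

The moment condition on the large jumps cannot be removed. Let $\alpha<1/2$, and let $X^1,X^2,X^3$ be independent L\'evy processes with exponent $|\xi|^\alpha$. Consider
\[
dx_t^1=dX_t^1,\qquad dx_t^2=dX_t^2+\sin(x_{t-}^1)\,dX_t^3,\qquad dx_t^3=dX_t^3 .
\]
The coefficient matrix is smooth and bounded, with a bounded inverse. For $\varphi(y)=\cos y_2$, conditioning on $X^1$ gives $P_t\varphi(x)=e^{-t}w(t,x_1)\cos x_2$, where
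\[
w(t,x_1)=\E\exp\Big(-\int_0^tq(x_1+X_s^1)\,ds\Big),\qquad q=|\sin|^\alpha .
\]
By the Feynman-Kac formula, $\bar w=\int_{1/2}^1w(t,\cdot)\,dt$ satisfies, in the sense of distributions,
\[
q\bar w=w(\tfrac12,\cdot)-w(1,\cdot)-(-\Delta)^{\alpha/2}\bar w .
\]
Suppose that $\|\nabla P_t\varphi\|_\infty$ were bounded for $t\in[1/2,1]$. Then $w(t,\cdot)$ and $\bar w$ would be Lipschitz, and the right side would be H\"older continuous of order $1-\alpha$. Since $\bar w$ is bounded below by a positive constant, $q$ would have the same regularity. This is false, because $1-\alpha>\alpha$. Hence the gradient estimate of \cite{CHZ} fails for every $\alpha<1/2$. \qed
\end{exa}

\end{document}
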